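\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{W^{1,p}(\R^n)}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A direct proof of the general affine P\'olya--Szeg\H o principle and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general affine P\'olya--Szeg\H o principle and of Nguyen's description of its equality cases, for all $p>1$ and all values of the asymmetry parameter. We use no affine isoperimetric inequality, no Minkowski problem and no convex symmetrization, and we prove the Brothers--Ziemer theorem instead of quoting it. The main step is one application of the tangent line inequality for a convex function. It shows that Steiner symmetrization does not increase the affine energy and, in the case of equality, that the convex body associated with the function is an ellipsoid. The general $L_p$ Petty projection inequality follows as a corollary.
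\end{abstract}

\section{Introduction}

The affine P\'olya--Szeg\H o principle goes back to Lutwak, Yang and Zhang \cite{LYZ02} and to Cianchi, Lutwak, Yang and Zhang \cite{CLYZ09}. Haberl, Schuster and Xiao \cite{HSX12} found a stronger, asymmetric form, and Wang \cite{W15} stated the one-parameter family that contains both. These works pass through an $L_p$ Petty projection inequality and the $L_p$ Minkowski problem. The equality cases were determined by Wang \cite{W13} for the symmetric energy and by Nguyen \cite{N16} for the whole family. Nguyen's argument, which builds on \cite{HJM16}, is a brief reduction to two substantial theorems, each needed with its equality cases. One is the general $L_p$ Busemann--Petty centroid inequality of Haberl and Schuster \cite{HS09}. The other is the P\'olya--Szeg\H o principle for convex symmetrization, in the form given by Ferone and Volpicelli \cite{FV04}. Equality in the higher-order extension \cite{LRZ} is treated in the same way.

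Two other routes are known. Haddad and Ludwig \cite{HL24} derive fractional analogues from Riesz's rearrangement inequality. The affine energy is a limit of their energies, but the equality cases do not survive the limit. Closest to the present paper is the work of Lin \cite{L17} and of Lin and Xi \cite{LX}, who apply Steiner symmetrization directly to the function, in the Orlicz setting. The paper \cite{LX} relies on the analysis of Cianchi and Fusco \cite{CF06} of reduced boundaries of subgraphs. Its equality theorem assumes a bounded connected domain of finite perimeter and a strictly convex integrand, which excludes the asymmetric energy of \cite{HSX12}.

Our aim is to prove Nguyen's theorem in full from classical Euclidean facts. Apart from calculus in Sobolev spaces, we need only the basic properties of symmetrization, the coarea formula and the isoperimetric theorem. They are stated in Section 2.

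Let $n\ge2$, $p>1$ and $\lambda\in[0,1]$. We write $V$ for Lebesgue measure, $B^n$ for the Euclidean unit ball, $\omega_n=V(B^n)$, and $D_uf=\la\nabla f,u\ra$. Put
\[
\phi(t)=(1-\lambda)t_+^p+\lambda t_-^p,\qquad t_\pm=\max\{\pm t,0\}.
\]
The general $L_p$ affine energy of $f\in\W$ is
\[
\E_{\lambda,p}(f)=c_{n,p}\left(\int_{S^{n-1}}\Big(\int_{\R^n}\phi(D_uf)\,dz\Big)^{-n/p}du\right)^{-1/n},
\]
where $c_{n,p}=(n\omega_n)^{1/n}(n\omega_n\omega_{p-1}/\omega_{n+p-2})^{1/p}$. The value of this constant will play no role. Let $f^\star$ be the symmetric decreasing rearrangement of $|f|$. For an origin-centered ellipsoid $E$, let $f^E=f^\star\circ T^{-1}$, where $T\in SL_n$ maps $B^n$ onto a dilate of $E$.

The result to be proved is \cite[Theorem 1.1]{N16}.

\begin{theorem}\label{main}
Every $f\in\W$ satisfies
\begin{equation}\label{eq:PS}
\E_{\lambda,p}(f)\ge\E_{\lambda,p}(f^\star).
\end{equation}
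Suppose in addition that $f\ge0$ and
\begin{equation}\label{eq:cond}
V\big(\{\nabla f^\star=0\}\cap\{0<f^\star<\esssup f\}\big)=0.
\end{equation}
Then equality holds in \eqref{eq:PS} if and only if $f(z)=f^E(z+z_0)$ a.e.\ for some $z_0\in\R^n$ and some origin-centered ellipsoid $E$.
\end{theorem}

The energy is a negative power of the volume of a convex body $B(f)$. As in \cite{L17,LX}, and as in \cite{LYZ00} for convex bodies, we show that a Steiner symmetrization of $f$ does not shorten the chords of $B(f)$ parallel to its direction. Two things make our proof short. First, the level set formulas of \cite{CF06} are replaced by two relations against test functions (Lemma \ref{transfer}), one an integration by parts and the other a one-dimensional variation bound. Second, we never determine the functions that give equality in a single Steiner symmetrization. We only observe that the equality condition is a \emph{linear} equation for the midpoint of the chord, which forces $B(f)$ to be an ellipsoid. The endpoints $\lambda=0,1$ need one further remark on $B(f)$. After a linear change of variables the problem is Euclidean, and we finish with a condensed proof of the theorem of Brothers and Ziemer \cite{BZ88}, using an idea from \cite{FV04}. The stability estimate on $BV(\R^n)$ in \cite{N16} is a separate result and is not treated here.

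Section 2 collects the background, Section 3 contains the proof of Theorem \ref{main}, and Section 4 deduces the general $L_p$ Petty projection inequality.

\section{Background Material}

For $f\in\W$, not $0$ a.e., define
\[
\|u\|_f=\Big(\int_{\R^n}\phi(D_uf)\,dz\Big)^{1/p},\qquad B(f)=B_\lambda(f)=\{u\in\R^n:\|u\|_f\le1\}.
\]
The function $\|\cdot\|_f$ is sublinear. If $\|u\|_f=0$ for some $u\ne0$, then $f$ is monotone on almost every line parallel to $u$, which is impossible for a nonzero function in $L^p$. So $B(f)$ is a convex body with the origin in its interior. Polar coordinates, a change of variables and Fubini's theorem give, respectively,
\begin{gather}
\E_{\lambda,p}(f)=c_{n,p}\big(nV(B(f))\big)^{-1/n},\label{eq:vol}\\
B(f\circ T)=T^{-1}B(f)\qquad(|\det T|=1),\label{eq:cov}\\
\int_{S^{n-1}}\|u\|_f^p\,du=\kappa\,\|\nabla f\|_p^p,\label{eq:mean}
\end{gather}
where $\kappa>0$ depends only on $n$ and $p$. By \eqref{eq:cov}, $B(f)$ is an origin-centered ball when $f$ is radial.

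A \emph{chord} of a convex body in the direction $e\in S^{n-1}$ is a nonempty intersection of the body with a line parallel to $e$. We write it as $[m-ce,m+ce]$, with midpoint $m$ and half-length $c\ge0$. We recall the characterization of ellipsoids by Bertrand and Brunn, with its usual proof.

\begin{lemma}\label{brunn}
Let $K$ be a convex body. Suppose that for each $e\in S^{n-1}$ the midpoints of the chords of $K$ in the direction $e$ lie in a linear subspace not containing $e$. Then $K$ is an origin-centered ellipsoid.
\end{lemma}

\begin{proof}
After a linear map, we may assume that the matrix $\int_Kuu^t\,du$ is a multiple of the identity. Given $e$, let $R$ be the linear map that sends $e$ to $-e$ and fixes pointwise a hyperplane containing the origin and the midpoints, but not $e$. Then $RK=K$, so $RR^t$ is the identity, and $R$ is the orthogonal reflection in $e^\perp$. These reflections generate $O(n)$, so $K$ is an origin-centered ball.
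\end{proof}

For $f\ge0$, the Steiner symmetral $S_ef$ is obtained by replacing $f$, on each line parallel to $e$, by its symmetric decreasing rearrangement about $e^\perp$. We use the following classical facts.

\begin{itemize}
\item[(a)] $\|f^\star-g^\star\|_p\le\|f-g\|_p$ for $f,g\in L^p(\R^n)$; see \cite[Chapter 3]{LL}.
\item[(b)] If $0\le f\in\W$, then $S_ef\in\W$ and $\|\nabla S_ef\|_p\le\|\nabla f\|_p$; see \cite{BS00,B97}.
\item[(c)] If $0\le f\in L^p(\R^n)$, then $f^\star$ is the $L^p$ limit of a sequence of iterated Steiner symmetrals of $f$; see \cite{V13}.
\item[(d)] If $0\le f\in\W$ and $\theta\ge0$ is a Borel function, then
\[
\int_{\R^n}\theta(f)|\nabla f|\,dz=\int_0^\infty\theta(t)\Per(\{f>t\})\,dt,
\]
where $\Per$ denotes perimeter; see \cite[Section 5.5]{EG}.
\item[(e)] Among sets of a given finite positive measure, balls minimize the perimeter, and up to null sets they are the only minimizers; see \cite[Chapter 14]{M12}.
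\end{itemize}

Facts (b) and (c), applied to $|f|$, show that $f^\star\in\W$ whenever $f\in\W$. We also use that Sobolev functions are absolutely continuous on almost every line in a given direction, that they obey the chain rule with Lipschitz functions of one variable, and that two of them have the same gradient a.e.\ on the set where they coincide.

\section{Proof of Theorem \ref{main}}

Until the end of the proof of Lemma \ref{euclid}, $f\in\W$ is nonnegative and not $0$ a.e. Given $e\in S^{n-1}$, we write $z=(x,y)$ with $x\in e^\perp$ and $y=\la z,e\ra$. We denote by $\nabla_x$ the component of the gradient in $e^\perp$, and put $f_y=D_ef$. A function on $\R^n$ is called \emph{admissible} if it has the form $\theta(x,f(z))$ with $\theta$ Borel and $\theta(\cdot,0)=0$. Let $p'=p/(p-1)$.

The first lemma moves the gradient of $S_ef$ to the points of the same line at which $f$ takes the same value.

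\begin{lemma}\label{transfer}
Let $g=S_ef$. There are admissible functions $\alpha:\R^n\to e^\perp$ and $\beta:\R^n\to[0,\infty)$ in $L^p$ such that
\begin{itemize}
\item[\rm(i)] $\int\Phi(\alpha,\beta)\,dz=\int\Phi(\nabla_xg,|g_y|)\,dz$ for every Borel $\Phi\ge0$ with $\Phi(0,0)=0$;
\item[\rm(ii)] $\int\psi\,(\nabla f-\alpha)\,dz=0$ for every admissible $\psi\in L^{p'}$;
\item[\rm(iii)] $\int\psi\,(|f_y|-\beta)\,dz\ge0$ for every nonnegative admissible $\psi\in L^{p'}$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $G=(\nabla_xg,|g_y|)$ is even in $y$ and vanishes a.e.\ on $\{g=0\}$. For a.e.\ $x$ and all $t>0$, the set $I(x,t)=\{y\ge0:g(x,y)=t\}$ is empty, a point or an interval. For each $h\in\R$ we have $G(x,y+h)=G(x,y)$ a.e.\ on the set where $g(x,y+h)=g(x,y)$. By Fubini's theorem, for a.e.\ $x$ the map $G(x,\cdot)$ is therefore a.e.\ constant on each of the intervals $I(x,t)$. Let $\Gamma(x,t)$ be the mean value of $G(x,\cdot)$ on $I(x,t)$, or its value if $I(x,t)$ is a point, and let $\Gamma=0$ in all other cases. Then $\Gamma$ can be taken Borel, and $G=\Gamma(x,g)$ a.e. Define $(\alpha,\beta)=\Gamma(x,f)$.

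Since $f(x,\cdot)$ and $g(x,\cdot)$ are equimeasurable,
\begin{equation}\label{eq:equi}
\int\theta(x,f)\,dz=\int\theta(x,g)\,dz\qquad\text{if }\theta(\cdot,0)=0,
\end{equation}
whenever either side is defined. This gives (i), and in particular $\alpha,\beta\in L^p$.

The image of Lebesgue measure on $\{f>0\}$ under $z\mapsto(x,f(z))$ is a Radon measure on $e^\perp\times(0,\infty)$. By density in $L^{p'}$ of this measure, it suffices to prove (ii) and (iii) for $\psi=\theta(x,f)$ with $\theta\in C_c^\infty(e^\perp\times(0,\infty))$, and with $\theta\ge0$ in (iii). Put $\Theta(x,t)=\int_0^t\theta(x,\tau)\,d\tau$. The functions $\Theta(x,f)$ and $\Theta(x,g)$ lie in $W^{1,1}(\R^n)$, so their gradients have integral zero. Hence, by \eqref{eq:equi},
\[
\int\psi\nabla f=-\int(\nabla_x\Theta)(x,f)=-\int(\nabla_x\Theta)(x,g)=\int\theta(x,g)\nabla_xg=\int\psi\,\alpha,
\]
which is (ii). If $\theta\ge0$, then for a.e.\ $x$ the function $y\mapsto\Theta(x,f(x,y))$ is nonnegative and tends to $0$ at $\pm\infty$. Its total variation is thus at least twice its maximum. For $g$ the maximum is the same, and the total variation is exactly twice the maximum. Integrating in $x$, we get
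\[
\int\psi\,|f_y|\ge\int\theta(x,g)|g_y|=\int\psi\,\beta.\qedhere
\]
\end{proof}

To a chord $[m-ce,m+ce]$ of $B(f)$ we attach the four functions
\[
P_1=D_mf+c|f_y|,\quad P_2=D_mf-c|f_y|,\quad Q_1=\la\alpha,m\ra+c\beta,\quad Q_2=\la\alpha,m\ra-c\beta.
\]
The next proposition is the main step.

\begin{proposition}\label{steiner}
We have $V(B(S_ef))\ge V(B(f))$. If equality holds, then for every chord of $B(f)$ in the direction $e$,
\begin{equation}\label{eq:rigid}
\phi'(P_1)=\phi'(Q_1)\quad\text{and}\quad\phi'(P_2)=\phi'(Q_2)\qquad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
Let $g=S_ef$, and let $\xi$ be the projection of $m$ onto $e^\perp$. At each point, $P_1$ and $P_2$ are the numbers $D_{m\pm ce}f$ in some order. Hence
\begin{equation}\label{eq:P}
\int\big(\phi(P_1)+\phi(P_2)\big)=\|m+ce\|_f^p+\|m-ce\|_f^p=2.
\end{equation}
In the same way, Lemma \ref{transfer}(i) and the evenness of $g$ in $y$ give
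\[
\int\big(\phi(Q_1)+\phi(Q_2)\big)=\|\xi+ce\|_g^p+\|\xi-ce\|_g^p=2\|\xi\pm ce\|_g^p.
\]
The functions $\psi_i=\phi'(Q_i)$ are admissible and lie in $L^{p'}$, and $\psi_1\ge\psi_2$. By convexity,
\begin{equation}\label{eq:tangent}
\phi(P_i)-\phi(Q_i)\ge\psi_i\,(P_i-Q_i),\qquad i=1,2.
\end{equation}
Adding, integrating and using Lemma \ref{transfer}(ii) and (iii), we obtain
\[
2-2\|\xi\pm ce\|_g^p\ \ge\ \int(\psi_1+\psi_2)\la\nabla f-\alpha,m\ra+c\int(\psi_1-\psi_2)(|f_y|-\beta)\ \ge\ 0.
\]
Thus $B(g)$ contains $[\xi-ce,\xi+ce]$. These segments form the Steiner symmetral of $B(f)$, a convex body of volume $V(B(f))$, and the inequality follows.

If $V(B(g))=V(B(f))$, then $B(g)$ equals this symmetral, so $\|\xi\pm ce\|_g=1$. Then \eqref{eq:tangent} is an equality a.e. This means that $\phi'$ is constant between $P_i$ and $Q_i$, which is \eqref{eq:rigid}.
\end{proof}

We now read off the shape of $B(f)$ from \eqref{eq:rigid}.

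\begin{lemma}\label{shape}
Suppose that $V(B(S_ef))=V(B(f))$ for every $e\in S^{n-1}$.
\begin{itemize}
\item[\rm(i)] If $0<\lambda<1$, then $B(f)$ is an origin-centered ellipsoid.
\item[\rm(ii)] If $\lambda=0$, then $B(f)$ is origin-symmetric.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $e$. As $\phi'$ is injective, \eqref{eq:rigid} gives $P_1+P_2=Q_1+Q_2$. So every midpoint $m$ lies in the linear subspace
\[
\{u\in\R^n:D_uf=\la\alpha,u\ra\text{ a.e.}\}.
\]
This subspace does not contain $e$, because $\la\alpha,e\ra=0$ and $\|e\|_f>0$. Now apply Lemma \ref{brunn}.

(ii) Here \eqref{eq:rigid} says that $P_i=Q_i$ a.e.\ on the set where one of the two is positive. By Fubini's theorem, almost every $e$ has the property that $f_y\neq0$ a.e.\ on $\{\nabla f\ne0\}$. Fix such an $e$.

We claim that for some chord with $c>0$ the set $A=\{P_2>0\}$ has positive measure. Otherwise $D_mf\le P_1/2$ a.e.\ for all these chords, and \eqref{eq:P} gives $\|m\|_f\le\delta$, where $\delta=2^{1/p-1}<1$. The projection of $\delta B(f)$ onto $e^\perp$ would then cover the interior of the projection of $B(f)$, which is impossible since $n\ge2$.

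On $A$ we have $P_1=Q_1$, $P_2=Q_2$ and $\nabla f\ne0$, so $\beta=|f_y|>0$ a.e.\ on $A$. Now take the chord through the origin, with midpoint $se$ and half-length $c'>0$. For this chord $Q_1=c'\beta>0$ on $A$, and therefore $sf_y+c'|f_y|=c'\beta$ a.e.\ on $A$. Hence $s=0$, that is, $\|e\|_f=\|-e\|_f$. By continuity, this holds for every $e$.
\end{proof}

The last lemma is the theorem of Brothers and Ziemer \cite{BZ88}. The argument that the level sets are concentric follows an idea of Ferone and Volpicelli \cite{FV04}; see also \cite[Section 2]{BF15}.

\begin{lemma}\label{euclid}
If $f$ satisfies \eqref{eq:cond} and $\|\nabla f\|_p=\|\nabla f^\star\|_p$, then $f$ is a.e.\ equal to a translate of $f^\star$.
\end{lemma}

\begin{proof}
Let $M=\esssup f$ and $f^\star(z)=\eta(|z|)$. The function $\eta$ is locally absolutely continuous on $(0,\infty)$, and \eqref{eq:cond} says that $\eta'<0$ a.e.\ on the interval $\{0<\eta<M\}$. So $\eta$ has an inverse $r$, defined on $(0,M)$. Put $\gamma=|\eta'\circ r|$ on $(0,M)$ and $\gamma=0$ elsewhere, using a Borel representative of $\eta'$. Then $|\nabla f^\star|=\gamma(f^\star)$ a.e. Also $\gamma>0$ a.e.\ on $(0,M)$, since $\eta$ maps null sets to null sets. By equimeasurability, $\|\gamma(f)\|_p=\|\nabla f^\star\|_p=\|\nabla f\|_p$. Facts (d) and (e) and H\"older's inequality give
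\begin{align*}
\|\nabla f^\star\|_p^p&=\int_0^M\gamma(t)^{p-1}\Per(\{f^\star>t\})\,dt\\
&\le\int_0^M\gamma(t)^{p-1}\Per(\{f>t\})\,dt=\int\gamma(f)^{p-1}|\nabla f|\,dz\le\|\nabla f\|_p^p.
\end{align*}
Both inequalities must be equalities. Hence $|\nabla f|=\gamma(f)$ a.e., and for a.e.\ $t\in(0,M)$ the set $\{f>t\}$ is, up to a null set, an open ball $U_t$ of radius $r(t)$. Let $z_t$ be its center.

Take two such levels $s<t$, so that $U_t\subset U_s$. For $\varepsilon>0$, consider the Lipschitz function
\[
F(\tau)=\int_0^\tau\frac{\chi_{(s,t)}(\sigma)}{\gamma(\sigma)+\varepsilon}\,d\sigma .
\]
By the chain rule $|\nabla(F\circ f)|\le1$ a.e., so $F\circ f$ has a $1$-Lipschitz representative. It vanishes outside $U_s$ and equals $F(t)$ on $U_t$. Consequently,
\[
r(s)-r(t)-|z_s-z_t|=\operatorname{dist}(U_t,\R^n\setminus U_s)\ge F(t)=\int_{r(t)}^{r(s)}\frac{|\eta'(\rho)|}{|\eta'(\rho)|+\varepsilon}\,d\rho .
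\]
As $\varepsilon\to0$, the last integral tends to $r(s)-r(t)$. Thus $z_s=z_t$, and the layer cake formula completes the proof.
\end{proof}

It remains to put these pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $f$ is not $0$ a.e. By \eqref{eq:vol}, inequality \eqref{eq:PS} says that
\begin{equation}\label{eq:goal}
V(B(f))\le V(B(f^\star)).
\end{equation}

\emph{The inequality.} Take nonzero $f_j\in C_c^\infty(\R^n)$ with $f_j\to f$ in $\W$. Then $\|\cdot\|_{f_j}\to\|\cdot\|_f$ uniformly on $S^{n-1}$. So, writing $V(B(f_j))=\omega_nr_j^n$ and $V(B(f))=\omega_nr^n$, we have $r_j\to r$. To remove the sign of $f_j$, put
\[
\tilde f_j(z)=(f_j)_+(z)+(f_j)_-(a_j-z),
\]
with $|a_j|$ so large that the two terms have disjoint supports. Their gradients are $(\chi_{\{f_j>0\}}\nabla f_j)(z)$ and $(\chi_{\{f_j<0\}}\nabla f_j)(a_j-z)$. Hence $\tilde f_j\ge0$ has the same rearrangement, the same body $B(\cdot)$ and the same gradient norm as $f_j$.

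By (c), there is an iterated Steiner symmetral $g_j$ of $\tilde f_j$ with $\|g_j-f_j^\star\|_p<1/j$. By (a) and (b), $g_j\to f^\star$ in $L^p$ and $\nabla g_j\rightharpoonup\nabla f^\star$ weakly in $L^p$. Proposition \ref{steiner} gives $V(B(g_j))\ge\omega_nr_j^n$, so $B(g_j)$ contains a vector $u_j$ of length $r_j$. Along a subsequence, $u_j\to u$ with $|u|=r$, and $D_{u_j}g_j\rightharpoonup D_uf^\star$. Since $\phi$ is convex, weak lower semicontinuity gives $\|u\|_{f^\star}\le1$. Thus the origin-centered ball $B(f^\star)$ has radius at least $r$, which is \eqref{eq:goal}.

\emph{The equality cases.} Translates of $f^E$ give equality by \eqref{eq:cov}. Conversely, let $f\ge0$ satisfy \eqref{eq:cond} and give equality in \eqref{eq:goal}. Since $(S_ef)^\star=f^\star$, for every $e$ we have
\[
V(B(f))\le V(B(S_ef))\le V(B(f^\star))=V(B(f)),
\]
so Lemma \ref{shape} applies.

We may assume that $0<\lambda<1$. Indeed, the case $\lambda=1$ reduces to $\lambda=0$ because $B_1(\cdot)=-B_0(\cdot)$. If $\lambda=0$, Lemma \ref{shape}(ii) shows that $\int(D_uf)_+^p=\int(D_uf)_-^p$ for all $u$, and the same is true for the radial function $f^\star$. Then neither $B_\lambda(f)$ nor $B_\lambda(f^\star)$ depends on $\lambda$, and equality in \eqref{eq:goal} also holds for $\lambda=1/2$.

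By Lemma \ref{shape}(i), $B(f)$ is an origin-centered ellipsoid. It has the volume of the ball $B(f^\star)$, so by \eqref{eq:cov} there is $T\in SL_n$ with $B(f\circ T)=B(f^\star)$. Then \eqref{eq:mean} gives $\|\nabla(f\circ T)\|_p=\|\nabla f^\star\|_p$. As $(f\circ T)^\star=f^\star$, Lemma \ref{euclid} shows that $f\circ T$ is a translate of $f^\star$. Hence $f$ is a translate of $f^E$ with $E=TB^n$.
\end{proof}

Condition \eqref{eq:cond} was used only in Lemma \ref{euclid}. Without it, the proof shows that every nonnegative function giving equality in \eqref{eq:PS} becomes, after a volume preserving linear change of variables, an extremal of the classical P\'olya--Szeg\H o inequality.

\section{Application to the general $L_p$ Petty projection inequality}

Since no affine isoperimetric inequality entered the proof, the usual order of deduction can be reversed. Let $K$ be a convex body with the origin in its interior, with gauge $\|\cdot\|_K$, support function $h(K,\cdot)$ and surface area measure $S(K,\cdot)$. Up to normalization, its general $L_p$ polar projection body is
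\[
\Pi^*_{\lambda,p}K=\Big\{u\in\R^n:\int_{S^{n-1}}\phi(\la u,v\ra)\,h(K,v)^{1-p}\,dS(K,v)\le1\Big\}.
\]
We recover the following theorem of Haberl and Schuster \cite{HS09}, which for $\lambda=1/2$ is due to Lutwak, Yang and Zhang \cite{LYZ00}.

\begin{corollary}
If $V(K)=\omega_n$, then $V(\Pi^*_{\lambda,p}K)\le V(\Pi^*_{\lambda,p}B^n)$, with equality exactly when $K$ is an origin-centered ellipsoid.
\end{corollary}

\begin{proof}
Let $f(z)=(1-\|z\|_K)_+$. For a.e.\ $z\in K$ we have $\nabla f(z)=-v/h(K,v)$, where $v$ is the outer unit normal of $K$ at $z/\|z\|_K$. The map $z\mapsto v$ carries Lebesgue measure on $K$ to $\frac1nh(K,v)\,dS(K,v)$. Therefore $B(f)=-n^{1/p}\,\Pi^*_{\lambda,p}K$. Moreover, $f^\star(z)=(1-|z|)_+$ is the corresponding function for $B^n$, and it satisfies \eqref{eq:cond}. Theorem \ref{main} gives the inequality and shows that equality holds exactly when $f$ is a translate of some $f^E$. Since $f$ attains its maximum only at the origin, this means that $K$ is a dilate of $E$.
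\end{proof}

\end{document}
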